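\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of the regularity of flat free boundaries]
{The fractional one-phase problem: a short proof of the regularity of flat
free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Silva, Savin and Sire that flat
free boundaries in the one-phase problem for $(-\Delta)^\alpha$, $0<\alpha<1$,
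are $C^{1,\gamma}$. The proof needs no Harnack inequality at the free boundary
and no boundary regularity theory for the linearized problem. It gives every
$\gamma<1$.
\end{abstract}
\maketitle

\section{Introduction}

The classical one-phase problem asks for a function $u\ge0$ which is harmonic
where it is positive and has slope one along $\p\{u>0\}$. By the work of Alt
and Caffarelli \cite{AC} and of Caffarelli \cite{C}, this free boundary is
regular wherever it is close to a hyperplane. Caffarelli, Roquejoffre and Sire
\cite{CRS} introduced a nonlocal version, in which $(-\Delta)^\alpha u=0$ in
$\{u>0\}$ and $u$ grows like the power $\alpha$ of the distance to the free
boundary.

The extension of Caffarelli and Silvestre \cite{CS} turns this into a local
problem for a function $g(x,z)\ge0$, even in $z$, on the unit ball
$B_1\subset\R^n\times\R$. With $\beta=1-2\alpha$ and
$\cB_\rho=B_\rho\cap\{z=0\}$, the problem is
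\begin{equation}\label{FB}
\begin{cases}
\dv(|z|^\beta\nabla g)=0
 &\text{in } B_1^+(g):=B_1\setminus\{(x,0):g(x,0)=0\},\\[2pt]
\displaystyle\lim_{t\to0^+}t^{-\alpha}g(x+t\nu(x),0)=1
 &\text{on } F(g):=\cB_1\cap\p_{\R^n}\{g(\cdot,0)>0\},
\end{cases}
\end{equation}
where $\nu$ is the unit normal pointing into the positive set. The model
solution is $U(x_n,z)$, where, in polar coordinates
$(t,z)=(r\cos\theta,r\sin\theta)$,
\[
U(t,z)=\Big(r^{1/2}\cos\frac\theta2\Big)^{2\alpha}
      =\Big(\frac{r+t}2\Big)^\alpha .
\]
We prove the following theorem. The definitions are in Section 2.

\begin{thm}\label{main}
Let $\alpha,\gamma\in(0,1)$. There is $\bar\eps=\bar\eps(n,\alpha,\gamma)>0$
with the following property. If $g$ is a viscosity solution of \eqref{FB} and
\begin{equation}\label{flat}
\cB_1\cap\{x_n\le-\bar\eps\}\subset\cB_1\cap\{g=0\}\subset\{x_n\le\bar\eps\},
\end{equation}
then $F(g)\cap\cB_{1/2}$ is a $C^{1,\gamma}$ graph in the direction $e_n$,
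with norm bounded in terms of $n,\alpha,\gamma$.
\end{thm}

For some small $\gamma=\gamma(n,\alpha)$, this is the main theorem of De
Silva, Savin and Sire \cite{DSS}. The case $\alpha=1/2$ goes back to De Silva
and Roquejoffre \cite{DR} and to De Silva and Savin \cite{DS1}. Ros-Oton and
Weidner \cite{RW1} gave a nonlocal proof for more general operators, and higher
regularity is studied in \cite{DS1,DS2,Ly}.

The proofs in \cite{DR,DS1,DSS,RW1} follow the compactness method of Savin
\cite{S} and De Silva \cite{D}, and they have two main parts. A Harnack
inequality for flat solutions gives compactness up to the free boundary. A
boundary regularity theory is then developed for the degenerate Neumann problem
solved by the limit; see \cite[Section 6]{DSS} and \cite{RW2}.

We also argue by compactness, but we need neither part. The equation is linear
away from $L=\{x_n=z=0\}$, so the quotients $(g-U)/\eps$ converge there. If
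flatness is assumed at many scales, the limit is a global solution, and
separation of variables shows that it equals $U_n\,h(x',r)$, where $h$ is an
\emph{ordinary harmonic function} in a half-space. On $L$ we keep only an upper
and a lower limit, and each satisfies one half of the Neumann condition. Since
they agree almost everywhere, the Poisson formula forces them to agree
everywhere. This gives at once the convergence up to $L$ and the linearity of
$h$.

A single family of barriers is used, the Kelvin transforms of $U$. They solve
the equation exactly, so there are no error terms in it to estimate. The same
tools show that \eqref{flat} makes $g$ close to $U$ at a smaller scale, a step
for which \cite{DSS} refers to \cite{DS1}. Apart from classical facts on
harmonic functions, we quote only the interior estimates of
Theorem~\ref{A2}. In particular we use neither the boundary Harnack principle
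nor the optimal regularity of $g$.

Several ideas are borrowed. From \cite{DR,DSS} we take the measurement of
$g-U$ by a displacement in $x_n$, the linearized problem, and the derivation of
its boundary condition by sliding barriers with spherical free boundary. The
upper and lower limits are those of Barles and Perthame \cite{BP}. Flatness at
many scales is combined with a Liouville theorem in \cite{CRSa}, and a related
Liouville theorem for nonlocal operators appears in \cite{RW2}. Kelvin
transforms are a familiar source of barriers for $(-\Delta)^\alpha$, see for
example \cite{RS}.

Section 2 contains the definitions and the barriers. In Section 3 we state the
Liouville theorem and prove the Neumann condition. Section 4 passes from
\eqref{flat} to closeness to $U$. In Section 5 we improve the flatness and
deduce Theorem~\ref{main}. The Liouville theorem is proved in Section 6.

\section{Preliminaries}

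\subsection{Notation}
We write $X=(x,z)=(x',x_n,z)$, identify $\R^n$ with $\{z=0\}$, and set
\[
r=(x_n^2+z^2)^{1/2},\qquad P=\{x_n\le0,\ z=0\},\qquad L=\{x_n=z=0\}.
\]
Constants $c,C$ depend only on $n,\alpha,\gamma$ unless otherwise indicated.
Let
\[
\cL v=|z|^{-\beta}\dv(|z|^\beta\nabla v)=\Delta v+\frac\beta z\,v_z .
\]
A continuous weak solution of $\dv(|z|^\beta\nabla v)=0$ is called
\emph{$\cL$-harmonic}. An even $C^{1,1}$ function with $\cL v=0$ for $z\ne0$
is $\cL$-harmonic, because $|z|^\beta v_z\to0$ as $z\to0$.

\subsection{The solution $U$}
The function $U(X):=U(x_n,z)$ is $C^\alpha$ and homogeneous of degree
$\alpha$. It vanishes on $P$. Outside $P$, both $U$ and $U_n=\p_{x_n}U$ are
positive, smooth and $\cL$-harmonic, and
\begin{equation}\label{Un}
U_n=\frac{\alpha U}r,\qquad |\p_{x_n}\log U_n|\le\frac2r,\qquad
U_n\ge c\,r^{-1-\alpha}|z|^{2\alpha}.
\end{equation}
The last inequality follows from $r+x_n\ge z^2/(2r)$.

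Multiplying $U$ by a constant amounts to a displacement in $x_n$. Indeed, if
$t=x_n\cosh\sigma+r\sinh\sigma$, then
$(t^2+z^2)^{1/2}=r\cosh\sigma+x_n\sinh\sigma$, and so
$U(t,z)=e^{\alpha\sigma}U(x_n,z)$. Replacing $x_n$ by $x_n+\tau$ we obtain,
uniformly for bounded $X$ and small $\sigma,\tau$,
\begin{equation}\label{boost}
e^{\alpha\sigma}U(x_n+\tau,z)
=U\big(x_n+\tau+\sigma r+O(\sigma^2+\tau^2),\,z\big).
\end{equation}

\subsection{Viscosity solutions}
We say that $v$ touches $g$ from below at $X_0$ if $v\le g$ near $X_0$, with
equality at $X_0$. Touching from above is defined in the same way.

\begin{defn}
Let $v\ge0$ be continuous, even in $z$ and $C^2$ in $\{v>0\}$. Suppose that
$F(v)$ is $C^2$ and that at each $X_0=(x_0,0)\in F(v)$
\[
v(X)=a(x_0)\,U\big((x-x_0)\cdot\nu(x_0),z\big)+o(|X-X_0|^\alpha).
\]
We call $a$ the \emph{slope} of $v$. The function $v$ is a \emph{strict
subsolution} if $\cL v\ge0$ for $z\neq0$ and $a>1$. It is a \emph{strict
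supersolution} if $\cL v\le0$ for $z\ne0$ and $0<a<1$.
\end{defn}

\begin{defn}
A continuous function $g\ge0$, even in $z$, is a \emph{(viscosity) solution} of
\eqref{FB} if it is $\cL$-harmonic in $B_1^+(g)$, and at no point of $F(g)$ is
it touched from below by a strict subsolution or from above by a strict
supersolution.
\end{defn}

\begin{rem}
As usual, a test function need only be defined near the contact point. So, as
in \cite{DSS}, solutions can be restricted to smaller balls, moved rigidly in
$x$, and rescaled to $g_\rho(X)=\rho^{-\alpha}g(\rho X)$. The definition in
\cite{DSS} also requires $g\in C^{1,1}_{loc}(B_1^+(g))$ and admits some test
functions of slope $1$. We use neither feature, so the solutions of \cite{DSS}
are solutions in our sense.
\end{rem}

\subsection{Interior estimates for $A_2$ weights}
Since $|\beta|<1$, the weight $|z|^\beta$ is in the class $A_2$. The following
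facts are in \cite{FKS} and \cite[Chapters 3 and 6]{HKM}.

\begin{thm}\label{A2}
{\rm(a)} If $v\ge0$ is $\cL$-harmonic in $B_{2\rho}(X)$, then
$\sup_{B_\rho(X)}v\le C\inf_{B_\rho(X)}v$.

{\rm(b)} A locally bounded sequence of $\cL$-harmonic functions has a
subsequence converging locally uniformly to an $\cL$-harmonic function.

{\rm(c)} If $v\ge0$ is continuous in $B_{2R}$ and $\cL$-harmonic in
$\{v>0\}$, then for every $q>0$
\[
\sup_{B_R}v^q\le C(q,R)\int_{B_{2R}}v^q\,|z|^\beta\,dX .
\]
\end{thm}

Part (c) is the local bound for weak subsolutions, applied to $(v-\delta)^+$
with $\delta\to0$. Part (a) implies the strong maximum principle. In
particular, a solution in a ball with $F(g)\ne\emptyset$ is positive for
$z\ne0$.

\subsection{Comparison principle}
We need a version of the sliding lemma of \cite{DR}.

\begin{lem}\label{slide}
Let $X_0\in\{z=0\}$ and let $g$ be a solution in $B_{3\rho}(X_0)$. Let
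$v_t(X)=v(X+te_n)$, with $t$ in an interval, be strict subsolutions in
$B_{3\rho}(X_0)$ which are $\cL$-harmonic where positive. Suppose that
$v_t\le g$ holds in $B_{3\rho}(X_0)\setminus B_\rho(X_0)$ for all $t$, and in
$B_{3\rho}(X_0)$ for one $t$. Then it holds in $B_{3\rho}(X_0)$ for all $t$.
The same is true for strict supersolutions, with the inequalities reversed.
\end{lem}

\begin{proof}
The set of $t$ such that $v_t\le g$ in $B_{3\rho}(X_0)$ is closed and nonempty.
We show that it is open. For such a $t$, no zero of $g$ in
$\overline{B_\rho}(X_0)$ lies in the closure of $\{v_t>0\}\cap\{z=0\}$.
Otherwise it would be a point of $F(g)$ at which $v_t$ touches $g$ from below.
By compactness the same holds for all $t'$ near $t$. Hence both $v_{t'}$ and
$g$ are $\cL$-harmonic in the open set $\{v_{t'}>g\}\subset B_\rho(X_0)$, which
is then empty by the maximum principle. For supersolutions, exchange the roles
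of $v_t$ and $g$.
\end{proof}

\subsection{Barriers}
For $\kappa\ne0$ and $X\ne e_n/\kappa$, define
\[
V_\kappa(X)=|e_n-\kappa X|^{-n}\,U\big(x_n-\kappa|X|^2,\,z\big).
\]

\begin{lem}\label{kelvin}
The function $V_\kappa$ is smooth and $\cL$-harmonic where it is positive. Away
from the pole $e_n/\kappa$, its free boundary is the sphere
$\{x_n=\kappa|x|^2\}$, and its slope there is $(1-\kappa^2|x|^2)^{-n/2}$.
\end{lem}

\begin{proof}
We use Kelvin's identity
\[
\cL\big(|X|^{1-n-\beta}v(X/|X|^2)\big)=|X|^{-3-n-\beta}(\cL v)(X/|X|^2),
\qquad z>0 .
\]
For $\beta\in\mathbb N$ this is the classical identity in $\R^{n+1+\beta}$,
for functions radial in the last $1+\beta$ variables. It then holds for all
$\beta$, since both sides become polynomials in $\beta$ when multiplied by
$|X|^\beta$. By homogeneity, the transform of $v=U(-x_n-\kappa,z)$ is
$|X|^{-n}U(-x_n-\kappa|X|^2,z)$. Replacing $X$ by $X-e_n/\kappa$ gives
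$|\kappa|^nV_\kappa$. This proves the first claim.

At a point $X_0=(x_0,0)$ of the sphere, $\nu=e_n-2\kappa x_0$ is a unit vector,
\[
x_n-\kappa|X|^2=(x-x_0)\cdot\nu-\kappa|X-X_0|^2,\qquad
|e_n-\kappa X_0|^2=1-\kappa^2|x_0|^2 .
\]
Since $U\in C^\alpha$, the formula for the slope follows.
\end{proof}

\begin{lem}\label{decay}
Let $v\in C(\overline{B_1})$ be $\cL$-harmonic in $B_1\cap\{v>0\}$, with
$v\le0$ on $\cB_{1/2}$. Then, in $B_1$,
\[
v(X)\le C\dist(X,\cB_{1/2})^\alpha\sup v^+,\qquad
v(0,z)\le C|z|^{2\alpha}\sup v^+ .
\]
\end{lem}

\begin{proof}
Let $W(X)=U(|X|^2-\frac14,z)$ and $Y\in\p\cB_{1/2}$. Up to a rigid motion in
$x$, the function $|X-Y|^{-n}W(X)$ is $V_{-1}$. So it is positive and
$\cL$-harmonic outside $\overline{\cB_{1/2}}$, and it is at least $c$ on
$\p B_1$. The maximum principle in $B_1\cap\{v>0\}$ gives
$v\le C|X-Y|^{-n}W\sup v^+$. Given $X$, choose $Y$ with $X\cdot Y\le0$, so that
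$|X-Y|\ge\frac12$. Thus $v\le CW\sup v^+$. Finally, $W$ is $C^\alpha$, it
vanishes on $\cB_{1/2}$, and $W(0,z)=|z|^{2\alpha}$.
\end{proof}

\section{The function $T_g$ and the linearized problem}

\subsection{The function $T_g$}
For $z\ne0$, the map $t\mapsto U(t,z)$ is an increasing bijection from $\R$ to
$(0,\infty)$. So a continuous function $g$ which is positive for $z\neq0$
determines a unique function $T_g$ by
\[
g(X)=U(T_g(X),z),\qquad z\ne0 .
\]
This is a single-valued substitute for the domain variation of \cite{DR}. All
statements about $T_g$ refer to points with $z\ne0$. If $\psi$ is continuous
in an open set, then $T_g\ge\psi$ there if and only if $g\ge U(\psi,z)$. By
continuity, the latter inequality holds on $\{z=0\}$ too. The same goes for
upper bounds.

Let $g_k$ be solutions in a ball $B_R$ with $0\in F(g_k)$, and let
$\eps_k\to0^+$. We set
\begin{equation}\label{wk}
w_k=\frac{T_{g_k}-x_n}{\eps_k},\qquad
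w_*(X)=\liminf_{k\to\infty,\ Y\to X}w_k(Y),\qquad
w^*(X)=\limsup_{k\to\infty,\ Y\to X}w_k(Y).
\end{equation}
The functions $w_*\le w^*$ are defined on all of $B_R$, with values in
$[-\infty,\infty]$. They are lower and upper semicontinuous, respectively. If
$\psi$ is continuous and $w_*>\psi$ on a compact set, then $w_k>\psi$ on that
set for large $k$, and similarly for $w^*$. Moreover,
\begin{equation}\label{zero}
w_*(0)\le0\le w^*(0).
\end{equation}
Indeed, $w_*(0)>0$ would give $g_k(0)>0$ for large $k$, and $w^*(0)<0$ would
give $g_k(\cdot,0)=0$ near $0$.

\subsection{The linearized equation}
Formally $g_k\approx U+\eps_kU_nw_k$, so $U_nw_k$ should converge to a function
which is $\cL$-harmonic outside $P$. The next theorem classifies the global
functions of this kind. It assumes no Neumann condition on $L$. Its proof, in
Section 6, does not involve the free boundary problem.

\begin{thm}[Liouville theorem]\label{liouville}
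Let $v\in C(\R^{n+1}\setminus L)$ be even in $z$, $\cL$-harmonic outside $P$,
and zero on $P\setminus L$.

{\rm(a)} If $|v|\le M(1+|X|)^{1+\gamma}U_n$ for some $M$ and some
$\gamma\in(0,1)$, then $v=U_n\,h(x',r)$, where $h$ is harmonic in the
half-space $\R^{n-1}\times(0,\infty)$.

{\rm(b)} If $v\ge0$ and $v$ is bounded on bounded sets, then $v$ is a multiple
of $U$.
\end{thm}

\subsection{The Neumann condition}
The free boundary condition enters the rest of the paper only through the next
proposition. Note that it requires no bound on the $w_k$.

\begin{prop}\label{neumann}
Let $w_*,w^*$ be as in \eqref{wk}, let $X_0\in L\cap B_R$, and let
\[
\phi(X)=\phi(X_0)+\xi\cdot(x'-x_0')+br+O(|X-X_0|^2).
\]
If $\phi$ touches $w_*$ from below at $X_0$, then $b\le0$. If $\phi$ touches
$w^*$ from above at $X_0$, then $b\ge0$.
\end{prop}

\begin{proof}
Suppose that $\phi$ touches $w_*$ from below and $b>0$. Choose $K>0$ so that
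the error term in $\phi$ is at least $(1-K)|X-X_0|^2$, and set
\[
Y=X_0+\Big(\frac{\xi}{2K},0,0\Big)\in L,\qquad
Q(X)=-K|X-Y|^2+\Big(\frac b2+\frac{nK}\alpha x_n\Big)r .
\]
Let $t_0=w_*(X_0)-Q(X_0)$. Near $X_0$ we have $nK|x_n|/\alpha\le b/2$.
Completing the square, we find $w_*\ge Q+t_0+|X-X_0|^2$ in
$\overline{B_{3\rho}}(X_0)$ for some small $\rho$. Hence, for large $k$,
\begin{equation}\label{below}
w_k\ge Q+t_0+|X-X_0|^2-\rho^2/4\quad\text{in }B_{3\rho}(X_0).
\end{equation}

Write $\eps=\eps_k$, and consider in $B_{3\rho}(X_0)$ the translates
\[
v_t(X)=e^{\alpha\eps b/2}\,V_{\eps K}(X-Y+\eps te_n),\qquad
|t-t_0|\le\rho^2/2 .
\]
By Lemma~\ref{kelvin} their slope is $1+\alpha\eps b/2+O(\eps^2)$, so they are
strict subsolutions for large $k$. By the definition of $V_\kappa$, we have
$v_t=e^{\alpha\sigma}U(x_n+\tau,z)$ with
\[
\sigma=\eps\Big(\frac b2+\frac{nK}\alpha x_n\Big)+O(\eps^2),\qquad
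\tau=\eps\big(t-K|X-Y|^2\big)+O(\eps^2).
\]
So \eqref{boost} gives
\[
\frac{T_{v_t}-x_n}{\eps}=Q+t+O(\eps).
\]
Comparing with \eqref{below}, we see that for large $k$ the inequality
$v_t\le g_k$ holds outside $B_\rho(X_0)$ for all $t$, and in all of
$B_{3\rho}(X_0)$ for $t=t_0-\rho^2/2$. By Lemma~\ref{slide} it holds in
$B_{3\rho}(X_0)$ for $t=t_0+\rho^2/2$. Letting $k\to\infty$, we obtain
$w_*(X_0)\ge Q(X_0)+t_0+\rho^2/2$. This contradicts the definition of $t_0$.

The second statement is proved in the same way. Now $b<0$, we take $K<0$, and
the $v_t$ are strict supersolutions.
\end{proof}

\section{The flatness assumption}

We show here that a solution with a flat free boundary is close to $U$.

\begin{lem}\label{start}
For every $\eps>0$ there is $\eta\in(0,\frac12]$ with the following property.
If $g$ is a solution in $B_{1/\eta}$ with $0\in F(g)$, and in $\cB_{1/\eta}$ we
have $g=0$ for $x_n\le-\eta$ and $g>0$ for $x_n>\eta$, then
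$|T_g-x_n|\le\eps$ in $B_1$.
\end{lem}

\begin{proof}
Let $g_k$ satisfy the hypotheses with $\eta_k\to0$. It suffices to show that
$T_{g_k}\to x_n$ uniformly in $B_1$ along a subsequence. Write $g_k=a_kv_k$,
where the constant $a_k>0$ is chosen so that $v_k(e_{n+1})=U(e_{n+1})$.

\smallskip
{\bf Step 1.} \emph{A subsequence of $v_k$ converges to $U$ locally uniformly
in $\R^{n+1}$.}

Fix $R$ and let $k$ be large. A point of $B_{2R}$ with $z>0$ is joined to
$e_{n+1}$ by a Harnack chain in $\{z>0\}$ of at most $C(R)+C|\log z|$ balls.
Hence $v_k\le C(R)|z|^{-p}$ in $B_{2R}$, for some $p=p(n,\alpha)$.
Theorem~\ref{A2}(c), with $q$ so small that $\beta-pq>-1$, gives $v_k\le C(R)$
in $B_R$.

Since $R$ is arbitrary, we can apply Lemma~\ref{decay} to the discs of radius
$\frac12$ contained in $P-\eta_ke_n$. We get
\[
0\le v_k\le C(R)\big(\dist(X,P)+\eta_k\big)^\alpha\quad\text{in }B_R .
\]
Together with Theorem~\ref{A2}(b), this shows that a subsequence converges
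locally uniformly in $\R^{n+1}$. The limit is nonnegative, even, zero on $P$
and $\cL$-harmonic outside $P$. By Theorem~\ref{liouville}(b) and the
normalization, it is $U$.

\smallskip
{\bf Step 2.} \emph{There are $\tau_k\to0^+$ such that}
\begin{equation}\label{trap}
a_kU(x_n-\tau_k,z)\le g_k\le a_kU(x_n+\tau_k,z)\quad\text{in }B_1 .
\end{equation}

Fix $\tau\in(0,1)$ and consider the functions $v_k-U(x_n+\tau,z)$ and
$U(x_n-\tau,z)-v_k$. By Step 1, both are at most $o(1)$ in $B_2$. For large $k$
both are nonpositive on $\cB_2$, by Step 1 and because $v_k(x,0)=0$ for
$x_n\le-\tau/2$. Lemma~\ref{decay}, centered at each point of $\cB_1$, shows
that both are at most $o(1)|z|^{2\alpha}$ in $B_1$. By \eqref{Un}, a further
shift by $\tau$ changes $U$ by at least $c\tau|z|^{2\alpha}$. So
$U(x_n-2\tau,z)\le v_k\le U(x_n+2\tau,z)$ in $B_1$ for large $k$, and
\eqref{trap} follows.

\smallskip
{\bf Step 3.} \emph{We have $a_k\to1$.}

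Suppose that $a_k\ge a>1$ along a subsequence, and define $w_k$ by \eqref{wk}
with $\eps_k=\sqrt{\tau_k}$. For large $k$ we have
$g_k\ge e^{\alpha\eps_k}U(x_n-\eps_k^2,z)$, so $w_k\ge r-C\eps_k$ in $B_1$ by
\eqref{boost}. In view of \eqref{zero}, the function $r$ touches $w_*$ from
below at $0$. This contradicts Proposition~\ref{neumann}. Likewise, if
$a_k\le a<1$ along a subsequence, then $-r$ touches $w^*$ from above at $0$,
which is also impossible.

The lemma now follows from \eqref{trap} and \eqref{boost}.
\end{proof}

\section{Improvement of flatness}

We measure the flatness of $g$ in $B_R$ by
\[
E_g(R)=\min_{\nu\in\R^n,\ |\nu|=1}\ \sup_{B_R}|T_g-x\cdot\nu| .
\]
By the homogeneity of $U$, we have $E_{g_\rho}(R)=\rho^{-1}E_g(\rho R)$.

\begin{thm}[Improvement of flatness]\label{improve}
There is an integer $N=N(n,\alpha,\gamma)\ge1$ with the following property. Let
$g$ be a solution in $B_{2^N}$ with $0\in F(g)$, and let $0<\eps\le1/N$. If
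\[
E_g(2^j)\le\eps\,2^{j(1+\gamma)}\quad\text{for }j=1,\dots,N,
\]
then $E_g(1)\le\eps$.
\end{thm}

\begin{proof}
Otherwise there is a counterexample $g_k,\eps_k$ for each $N=k$. For fixed $k$,
let $\nu_j$ be a direction realizing $E_{g_k}(2^j)$, and rotate so that
$\nu_1=e_n$. Comparing two consecutive scales gives
$|\nu_{j+1}-\nu_j|\le C\eps_k2^{j\gamma}$, and hence
$|\nu_j-e_n|\le C\eps_k2^{j\gamma}$. So the functions $w_k$ of \eqref{wk}
satisfy
\begin{equation}\label{growth}
|w_k|\le C(1+|X|)^{1+\gamma}\quad\text{in }B_{2^k}.
\end{equation}
We show that a subsequence converges uniformly in $B_1$ to $\xi\cdot x'$, for
some $\xi\in\R^{n-1}$. Then $T_{g_k}=x\cdot(\eps_k\xi,1)+o(\eps_k)$ in $B_1$.
Since $|(\eps_k\xi,1)|=1+O(\eps_k^2)$, this gives $E_{g_k}(1)=o(\eps_k)$, a
contradiction.

\smallskip
{\bf Step 1.} \emph{Convergence away from $L$.}

Let $v_k=(g_k-U)/\eps_k$, and recall that $g_k=U(x_n+\eps_kw_k,z)$. Fix a
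bounded open set at positive distance from $L$. In this set, \eqref{growth}
shows that for large $k$ the function $g_k$ vanishes exactly on $P$, so that
$v_k$ is $\cL$-harmonic outside $P$. In the same set, the mean value theorem
and \eqref{Un} give
\begin{equation}\label{vw}
v_k=(1+O(\eps_k))\,U_nw_k .
\end{equation}
Thus the $v_k$ are bounded there, and uniformly small near $P$. By
Theorem~\ref{A2}(b), a subsequence converges locally uniformly in
$\R^{n+1}\setminus L$ to a function $v$ which satisfies the hypotheses of
Theorem~\ref{liouville}(a). Hence $v=U_n\,h(x',r)$ with $h$ harmonic.

Apply Lemma~\ref{decay}, rescaled, to $\pm(v_k-v)$ in small balls centered on
$P\setminus L$. It shows that $|v_k-v|\le o(1)|z|^{2\alpha}\le o(1)U_n$ near
each point of $P\setminus L$. So we may divide by $U_n$ in \eqref{vw}, and
$w_k\to h(x',r)$ uniformly on compact sets disjoint from $L$. For the limits
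\eqref{wk} of our subsequence, this means that
\[
w_*=w^*=h(x',r)\quad\text{in }\R^{n+1}\setminus L .
\]

\smallskip
{\bf Step 2.} \emph{Convergence up to $L$.}

Let $h_*$ and $h^*$ be the restrictions of $w_*$ and $w^*$ to
$\R^n=\{z=0\}$. They are locally bounded and even in $x_n$. For $x_n\ne0$ both
equal the harmonic function $h(x',|x_n|)$. Also $w_*(X)=h_*(x',r)$ and
$w^*(X)=h^*(x',r)$ for all $X$.

Let $\Psi\in C(\overline{\cB_R})$ be harmonic in $\cB_R$ and even in $x_n$,
with $\Psi\ge h^*$ on $\p\cB_R$. We claim that $\Psi\ge h^*$ in $\cB_R$. For
$\delta>0$, the upper semicontinuous function
\[
h^*-\Psi+\delta\big(|x_n|+|x|^2\big)
\]
attains its maximum over $\overline{\cB_R}$ at some $x_0$. Suppose that
$x_0\in\cB_R$. The function is strictly subharmonic for $x_n\ne0$, so
$x_0\in L$. Then, up to an additive constant,
\[
\phi(X)=\Psi(x',r)-\delta\big(r+|X|^2\big)
\]
touches $w^*$ from above at $(x_0,0)$. Since $\p_{x_n}\Psi(x_0)=0$, this
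contradicts Proposition~\ref{neumann} with $b=-\delta$. Hence
$x_0\in\p\cB_R$, and the claim follows as $\delta\to0$.

On $\p\cB_R$, the function $h^*$ is a decreasing limit of continuous functions
which are even in $x_n$. By the claim, $h^*$ lies below the Poisson integral of
its boundary values. Symmetrically, $h_*$ lies above the Poisson integral of
its own. The two integrals coincide, because $h_*=h^*$ almost everywhere on
$\p\cB_R$. As $h_*\le h^*$ and $R$ is arbitrary, $h_*=h^*$ is harmonic in all
of $\R^n$.

This function is affine by \eqref{growth}, it is even in $x_n$, and it vanishes
at $0$ by \eqref{zero}. Therefore $w_*=w^*=\xi\cdot x'$ everywhere, which means
that $w_k\to\xi\cdot x'$ uniformly on bounded sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\eps_0\le1/N$ be a small constant, fixed below. Let $\eta$ be given by
Lemma~\ref{start} for $\eps=4^{-N}\eps_0$, and set $\delta=\eta/4$ and
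$\bar\eps=\eta\delta/2$. For $x_0\in F(g)\cap\cB_{3/4}$, that lemma applies to
$G(X)=\delta^{-\alpha}g((x_0,0)+\delta X)$. It gives
$|T_G-x_n|\le4^{-N}\eps_0$ in $B_1$. Hence
\begin{equation}\label{iter}
E_G(2^{-m})\le\eps_0\,2^{-m(1+\gamma)}
\end{equation}
for $0\le m\le N$. For $m>N$, \eqref{iter} follows by induction: apply
Theorem~\ref{improve} to $G_\rho$ with $\rho=2^{-m}$ and
$\eps=\eps_0\rho^\gamma$.

Choose directions $\nu_m$ for which the bound \eqref{iter} holds, with
$\nu_0=e_n$. Then $|\nu_{m+1}-\nu_m|\le4\eps_02^{-m\gamma}$. So $\nu_m$
converges to a unit vector $\nu$, and
\[
|\nu-e_n|\le C\eps_0,\qquad
|T_G-x\cdot\nu|\le C\eps_0|X|^{1+\gamma}\quad\text{in }B_1 .
\]
Fix $\eps_0$ so that $C\eps_0\le\frac14$. In $\cB_1$ we then have $G>0$ where
$x\cdot\nu>\frac14|x|^{1+\gamma}$, and $G=0$ where
$x\cdot\nu<-\frac14|x|^{1+\gamma}$. In terms of $g$,
\begin{equation}\label{point}
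|(x-x_0)\cdot\nu|\le\tfrac14\delta^{-\gamma}|x-x_0|^{1+\gamma}
\quad\text{for }x\in F(g),\ |x-x_0|<\delta .
\end{equation}
For such $x$ it follows that $|(x-x_0)\cdot e_n|\le\frac12|x-x_0|$, and so
$|x-x_0|\le2|x'-x_0'|$.

By \eqref{flat}, $F(g)$ lies in the strip $\{|x_n|\le\bar\eps\}$, whose width
is at most $\delta/2$. Also by \eqref{flat}, over each $x'$ with $|x'|<5/8$
there is a point of $F(g)\cap\cB_{3/4}$. The last inequality shows that it is
the only point of $F(g)$ over $x'$; call it $(x',f(x'))$. Now \eqref{point}
gives
\[
\Big|f(x')-f(x_0')+\frac{\nu'}{\nu\cdot e_n}\cdot(x'-x_0')\Big|
\le C|x'-x_0'|^{1+\gamma}
\]
whenever $|x'|,|x_0'|<5/8$ and $|x'-x_0'|<\delta/2$. Here $\nu\cdot e_n\ge3/4$,
and $C$ does not depend on $x_0'$. Hence $f$ is $C^{1,\gamma}$ in
$\{|x'|\le1/2\}$, with norm at most $C$.
\end{proof}

\section{The Liouville theorem for the linearized equation}

\begin{proof}[Proof of Theorem~\ref{liouville}]
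For functions even in $z$ we use the coordinates
\[
y=(x',r)\in\R^n_+:=\R^{n-1}\times(0,\infty),\qquad s=x_n/r\in[-1,1].
\]
Then $|y|=|X|$, $U_n=c\,r^{\alpha-1}(1+s)^\alpha$, and
\[
\cL=\Delta_y+\frac{1+\beta}r\,\p_r
+\frac1{r^2}\Big((1-s^2)\p_s^2-(1+\beta)s\,\p_s\Big).
\]
Since $\cL U_n=0$, for smooth $\psi$ we have
\[
\frac{\cL(U_n\psi)}{U_n}=\cL\psi+2\nabla\log U_n\cdot\nabla\psi
=\cL\psi+\frac{2\alpha-2}r\,\psi_r+\frac{2\alpha(1-s)}{r^2}\,\psi_s .
\]
The terms in $\psi_r$ cancel, because $1+\beta=2-2\alpha$. We are left with
\begin{equation}\label{sep}
\cL(U_n\psi)=U_n\big(\Delta_y\psi+r^{-2}\cA\psi\big),\qquad
\cA=(1-s^2)\p_s^2+2(\alpha-s)\p_s .
\end{equation}

Let $\omega(s)=(1+s)^\alpha(1-s)^{-\alpha}$. Then
$|z|^\beta U_n^2\,dX=c\,\omega\,ds\,dy$ in $\{z>0\}$, and
$\cA=\omega^{-1}\p_s\big((1-s^2)\omega\,\p_s\big)$. So $\cA$ is symmetric on
polynomials in $L^2(\omega\,ds)$. It maps $s^j$ to $-j(j+1)s^j$ plus terms of
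lower degree. Hence the orthogonal (Jacobi) polynomials $p_0=1,p_1,p_2,\dots$
of the weight $\omega$ satisfy $\cA p_j=-j(j+1)p_j$. Set
\[
w=\frac v{U_n},\qquad h_j(y)=\int_{-1}^1p_j\,w\,\omega\,ds .
\]
The $h_j$ are continuous in $\R^n_+$, because
\begin{equation}\label{wom}
w\,\omega=c\,r^{1-\alpha}(1-s)^{-\alpha}\,v .
\end{equation}

\smallskip
{\bf Step 1.} \emph{The $h_j$ are smooth, and}
\begin{equation}\label{modes}
\Delta h_j=j(j+1)\,r^{-2}h_j\quad\text{in }\R^n_+ .
\end{equation}

Let $\varphi\in C_0^\infty(\R^n_+)$, and let $p\in C^\infty([-1,1])$ vanish
near $s=-1$. Then $\zeta=U_n\varphi(y)p(s)$ is smooth, even in $z$, and
compactly supported outside $P$. Since $\zeta_z=O(|z|)$, we can integrate by
parts in the weak equation for $v$ and get
$\int|z|^\beta v\,\cL\zeta\,dX=0$. By \eqref{sep}, this says that
\[
\iint\big(p\,\Delta\varphi+r^{-2}\varphi\,\cA p\big)\,w\,\omega\,ds\,dy=0 .
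\]
Take $p=p_j(s)\chi((1+s)/\delta)$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$
and $\chi=1$ on $[2,\infty)$. On the interval $\{1+s\le2\delta\}$, both $p$ and
$\cA p$ are $O(1/\delta)$. There we also have $w\omega=o(1)$ uniformly on the
support of $\varphi$, by \eqref{wom} and because $v$ vanishes continuously on
$P\setminus L$. So this interval contributes nothing as $\delta\to0$. We obtain
\eqref{modes} in the sense of distributions, and hence classically.

\smallskip
{\bf Step 2.} \emph{We have $|h_j|\le M_j(1+|y|)^{1+\gamma}$ for some
constants $M_j$.}

In case (a) this follows from the hypothesis. In case (b), $h_0$ is a
nonnegative harmonic function in $\R^n_+$, and by \eqref{wom} it vanishes
continuously on $\{r=0\}$. So $h_0$ is a multiple of $r$. As
$|h_j|\le h_0\max|p_j|$, the bound holds with any $\gamma\in(0,1)$.

\smallskip
{\bf Step 3.} \emph{We have $h_j=0$ for $j\ge1$.}

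Fix $\lambda\in(1+\gamma,2)$, and let
\[
\Phi=\frac1r+|y|^\lambda+\frac{2n}{2-\lambda(\lambda-1)}\,r^\lambda .
\]
Since $\Delta r^{-1}=2r^{-3}$ and $\Delta|y|^\lambda\le2n\,r^{\lambda-2}$, we
have $\Delta\Phi\le2r^{-2}\Phi$. For $\delta>0$, Step 2 shows that
$h_j-\delta\Phi\to-\infty$ as $r\to0$ or $|y|\to\infty$. So this function has a
maximum in $\R^n_+$. If the maximum were positive, then at that point
\[
0\ge\Delta(h_j-\delta\Phi)\ge2r^{-2}(h_j-\delta\Phi)>0,
\]
because $j(j+1)\ge2$. Hence $h_j\le\delta\Phi$ for all $\delta>0$. The same
holds for $-h_j$, and so $h_j=0$.

\smallskip
Let $h=h_0/\int_{-1}^1\omega\,ds$, which is harmonic by \eqref{modes}. For each
$y$, the integrable function $s\mapsto(w-h)\,\omega$ is orthogonal to all
polynomials, so it vanishes. Thus $v=U_n\,h(x',r)$, which proves (a). In case
(b), $h$ is a multiple of $r$, and $rU_n=\alpha U$.
\end{proof}

\end{document}
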